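\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title{Large-time behavior of spirals moving by forced curvature in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider an unbounded curve which is attached to a point, or to a circular core, and moves with normal velocity $1+\kappa$. This is the law of Burton, Cabrera and Frank for a step on a crystal surface. Their theory rests on the prediction that a straight step winds up into a steadily rotating spiral. We prove this prediction, with an exponential rate. More generally, let $\lambda$ be the angular velocity of the steady spiral. If the polar angle of the initial curve satisfies $u_0(r)\leq\lambda r-\nu\log r$ at infinity for some $\nu>\lambda$, then the curve converges to the steady spiral with an asymptotic phase. No lower bound and no monotonicity are required of $u_0$, and the statement is false for $\nu<\lambda$. Convergence was previously known along subsequences of times, for data at a bounded angular distance from the steady spiral.
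\end{abstract}

\section{Introduction and main results}

This article deals with the quasilinear parabolic problem
\begin{align}
ru_t=\sqrt{1+r^2u_r^2}+u_r\,\frac{2+r^2u_r^2}{1+r^2u_r^2}+\frac{ru_{rr}}{1+r^2u_r^2}&\quad\textrm{in }(r_0,+\infty)\times(0,+\infty),\label{eq}\\
u(r,0)=u_0(r)&\quad\textrm{in }J:=[r_0,+\infty),\label{data}
\end{align}
where $r_0\geq0$ and $u_0$ is locally Lipschitz continuous in $J$. Equation \eqref{eq} says that the curve $\{re^{iu(r,t)}: r\in J\}$ moves with normal velocity $1+\kappa$, where $\kappa$ is its curvature and the normal points towards increasing angles. If $r_0=0$, the tip is pinned at the origin and there is no boundary condition. If $r_0>0$, the curve meets a circular core at a right angle, that is, $u_r(r_0,t)=0$.

The model goes back to Frank \cite{Frank} and to Burton, Cabrera and Frank \cite{BCF}. The curve is a step on the face of a growing crystal, and it ends at a screw dislocation. They argued that an initially straight step winds around the dislocation until it takes a fixed shape which rotates at a constant speed,
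\[
u(r,t)=\lambda t+\phi(r),
\]
and they deduced the growth rate of the crystal from $\lambda$. For $r_0=0$ one finds numerically $\lambda\approx0.33$ \cite{CL}. Our aim is to prove that this shape is reached, and to find the initial curves from which it is reached.

Much of the mathematical literature concerns bounded domains. Giga, Ishimura and Kohsaka \cite{GIK} obtain existence, uniqueness and stability of spiral solutions in an annulus. Ogiwara and Nakamura \cite{ON} treat a semilinear model in the same geometry, and Mitake and Tran \cite{MT} study the asymptotic growth rate in a level-set formulation. Outside a disc, Li and Scheel \cite{LS} construct rotating spirals and derive their orbital stability from the comparison principle.

The closest work is that of Forcadel, Imbert and Monneau on the case $r_0=0$. They study the Cauchy problem for globally Lipschitz data in \cite{FIM1}, and they prove the existence and uniqueness of the steady spiral in \cite{FIM2}. The latter paper also contains a convergence result. It assumes that $u_0-\phi$ is bounded, together with regularity conditions and a one-sided condition on $u_0'$. The conclusion is that every sequence of times going to infinity has a subsequence along which $u-\lambda t-\phi$ tends to a constant. This leaves two questions open: whether the constant depends on the subsequence, and what happens when $u_0-\phi$ is unbounded. Since $\phi(r)\sim-\lambda r$, the second question includes the straight step $u_0=0$. To our knowledge, neither has been answered.

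Thus the difficulty is that the data and the expected limit behave differently at infinity. Barles, Quaas and Rodr\'iguez \cite{BQR} overcame the same difficulty for superquadratic viscous Hamilton-Jacobi equations in $\R^N$. They bend the stationary solution beyond a level set which moves to infinity, so that it blows up or flattens out there, and they absorb the resulting error in a bounded function of time. These barriers can be ordered with the data whatever their growth. Used again from a late time, they also rule out a drift of the limiting constant. We take this idea from \cite{BQR}, as well as the use of an exponential change of unknown.

In \cite{BQR} the bending is paid for by a coercive source term. Equation \eqref{eq} has no such term, its diffusion degenerates at infinity, and far from the tip it is close to $u_t=|u_r|$. Here the gain comes from the outward transport of perturbations of $\phi$. This transport takes place only as long as $u_r<\lambda$, which is why a threshold appears in our results.

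\subsection{Main Results}

By a \emph{solution} we mean a function $u\in C(J\times[0,+\infty))$ which is smooth and satisfies \eqref{eq} in $(r_0,+\infty)\times(0,+\infty)$, and such that $u_r$ is bounded on bounded subsets of this quadrant. If $r_0>0$, we also require that $u_r$ extend continuously by $0$ to $r=r_0$, $t>0$.

We first record that the objects under study exist.

\begin{theorem}\label{thm_exist}
\begin{enumerate}[label=(\alph*)]
\item There are $\lambda\in(0,1]$ and $\phi\in C^1(J)$ such that $\lambda t+\phi(r)$ is a solution and, for $r>r_0$,
\begin{equation}\label{phi_props}
-1\leq\phi'\leq0,\qquad|\phi'+\lambda|\leq\frac2r,\qquad|\phi''|\leq\frac{C}{1+r^2}.
\end{equation}
\item For every locally Lipschitz $u_0$, Problem \eqref{eq}-\eqref{data} has a solution.
\end{enumerate}
\end{theorem}

The existence of the steady spiral is known \cite{FIM2,LS}. We include a short proof because we need \eqref{phi_props}. We do not address the uniqueness of solutions for data of arbitrary growth: the results below hold for \emph{every} solution.

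The hypothesis of our main result is the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\displaystyle\limsup_{r\to+\infty}\frac{u_0(r)-\lambda r}{\log r}<-\lambda$.
\end{enumerate}

\begin{remark}
Assumption \ref{H1} holds whenever $u_0$ is bounded from above. The initial curve may be wound arbitrarily tightly in the same sense as $\phi$, and it may change its sense of winding infinitely often. Only the winding in the opposite sense is restricted.
\end{remark}

\begin{theorem}\label{thm_conv}
Assume \emph{\ref{H1}} and let $u$ be a solution of \eqref{eq}-\eqref{data}. There is $\hat c\in\R$ such that
\begin{equation}\label{conv}
u(r,t)-\lambda t\to\phi(r)+\hat c\quad\textrm{uniformly on bounded subsets of $J$, as }t\to+\infty.
\end{equation}
\end{theorem}

In particular, the pair $(\lambda,\phi)$ is unique up to the addition of a constant to $\phi$. Away from the threshold, the convergence is exponential in a disc which grows linearly in time.

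\begin{theorem}\label{thm_rate}
Assume that $\mu_0:=\max\{0,\limsup_{r\to+\infty}u_0(r)/r\}<\lambda$, and let $u$ be a solution of \eqref{eq}-\eqref{data}. For every
\[
0<c<c_*:=\frac{\lambda-\mu_0}{\lambda+\mu_0}
\]
there are $C,\gamma>0$ such that
\[
|u(r,t)-\lambda t-\phi(r)-\hat c|\leq Ce^{-\gamma t}\quad\textrm{for }t\geq0,\ r_0\leq r\leq r_0+ct.
\]
\end{theorem}

For the straight step we have $c_*=1$, so the steady spiral spreads with the speed of a flat step. The last result shows that both coefficients in \ref{H1} are optimal, and that $c_*$ is too.

\begin{theorem}\label{thm_sharp}
Let $u$ be a solution of \eqref{eq}-\eqref{data}.
\begin{enumerate}[label=(\alph*)]
\item If $u_0$ is uniformly continuous and \eqref{conv} holds, then $u_0(r)-\lambda r+\lambda\log r$ is bounded from above as $r\to+\infty$.
\item If $u_0(r)=\mu_0r$ with $0\leq\mu_0<\lambda$, then $u(ct,t)-\lambda t-\phi(ct)\to+\infty$ for every $c>c_*$.
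\end{enumerate}
\end{theorem}

Hence, among uniformly continuous data, the only case which we do not decide is the one where the upper limit in \ref{H1} equals $-\lambda$.

\subsection{Notation}

We write \eqref{eq} as $u_t=a(r,u_r)u_{rr}+H(r,u_r)$, where
\[
a(r,p)=\frac1{1+r^2p^2},\qquad H(r,p)=\sqrt{r^{-2}+p^2}+\frac pr\bigl(1+a(r,p)\bigr).
\]
With $Q=rp$ we have $|a_p|\leq r$ and
\begin{align}
H_p&=\frac{Q}{\sqrt{1+Q^2}}+\frac1r\left(1+\frac{1-Q^2}{(1+Q^2)^2}\right),\label{Hp}\\
-r^2H_r&=\frac1{\sqrt{1+Q^2}}+p\left(1+\frac{1+3Q^2}{(1+Q^2)^2}\right).\label{Hr}
\end{align}
We fix a smooth nondecreasing function $\vartheta$ on $J$, equal to $0$ on $[r_0,r_0+1]$ and to $1$ on $[r_0+2,+\infty)$, and we set
\[
\varrho(r)=\int_{r_0}^r\vartheta(s)\,ds,\qquad\tau(r)=r-\log(1+r).
\]
The letter $C$ stands for positive constants which may change from line to line.

\subsection{Organization of the article}

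Section \ref{sec_exist} contains the proof of Theorem \ref{thm_exist} and the comparison result used in the rest of the paper. The barriers are built in Section \ref{sec_barriers}. Theorems \ref{thm_conv}, \ref{thm_rate} and \ref{thm_sharp} are proved in Section \ref{sec_LT}. A gradient bound and a Harnack inequality, both obtained by classical methods, are left to the appendix.

\section{Existence of solutions}\label{sec_exist}

\subsection{The steady spiral}

\begin{proof}[Proof of Theorem \ref{thm_exist} (a)]
For $\omega\in[0,2]$, let $p$ be the maximal solution of
\begin{equation}\label{ode}
a(r,p)p'+H(r,p)=\omega,
\end{equation}
with $p(r_0)=0$ if $r_0>0$ and $p(0)=-1/2$ if $r_0=0$. In the second case we define $p$ near $0$ by the integral form of \eqref{ode},
\[
p(r)=-\frac12+\frac1{r^2}\int_0^rs^2G(s,p(s))\,ds,\qquad G=\omega(1+s^2p^2)-sp^3-\frac{(1+s^2p^2)^{3/2}-1}{s}.
\]
Since $G$ is smooth, the contraction principle gives a solution on a small interval. It depends continuously on $\omega$ and has a bounded derivative.

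At a critical point of $p$ we have $ap''=-H_r$. By \eqref{Hr}, $p$ has therefore no interior local maximum with $p\geq0$ and no interior local minimum with $p\leq-1$. So $p$ never returns to $[-1,0]$ once it has left it, and the sets
\[
\Omega_+=\{\omega: p>0\textrm{ somewhere}\},\qquad\Omega_-=\{\omega: p<-1\textrm{ somewhere}\}
\]
are disjoint. They are also open in $[0,2]$.

If $\omega\notin\Omega_+\cup\Omega_-$, then $p$ is global with values in $[-1,0]$. In this range $|H(r,p)+p|\leq2/r$. If we had $|\omega+p(r_1)|>2/r_1$ at some point, \eqref{ode} would force $|\omega+p|$ to grow at least linearly on $[r_1,+\infty)$. Hence $|\omega+p|\leq2/r$, and in particular $\omega\leq1$.

Since $H(r,-1)<1$, we have $2\notin\Omega_-$, and so $2\in\Omega_+$. Since $H(r,0)>0$, we have $0\notin\Omega_+$. Moreover $H\geq1/(2r)$ for $r\geq4$, so that for $\omega=0$ we have $p'\leq-1/(2r)$ there, and $p$ cannot stay in $[-1,0]$. Thus $0\in\Omega_-$. By connectedness, some $\lambda\in(0,1]$ lies in neither set. We let $\phi$ be a primitive of the corresponding $p$.

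It remains to estimate $p'$ at infinity. The function $y=ap'=\lambda-H(r,p)$ is bounded for large $r$, and it satisfies $y'=-(H_p/a)y-H_r$. By \eqref{Hp} and \eqref{Hr}, we have $-H_p/a\geq c_1r^2$ and $|H_r|\leq c_2r^{-2}$ for large $r$, with $c_1,c_2>0$. If $|y(r_1)|>2c_2/(c_1r_1^4)$ for some large $r_1$, then $|y|'\geq c_1r^2|y|/2$ on $[r_1,+\infty)$, which is impossible. Therefore $y=O(r^{-4})$ and $p'=O(r^{-2})$.
\end{proof}

\subsection{A comparison result}

Define
\[
b(r,p)=\int_0^1\bigl(H_p+\phi''(r)a_p\bigr)\bigl(r,\phi'(r)+s(p-\phi'(r))\bigr)\,ds.
\]
For any smooth function $V=\lambda t+\phi+W$, the equation for $\phi$ gives
\begin{equation}\label{identity}
V_t-a(r,V_r)V_{rr}-H(r,V_r)=W_t-a(r,V_r)W_{rr}-b(r,V_r)W_r.
\end{equation}

\begin{lemma}\label{lemma_b}
\begin{enumerate}[label=(\roman*)]
\item We have $-C\leq b(r,p)\leq C+2/r$ for all $r>r_0$ and $p\in\R$.
\item For every $L>0$ there is $C_L$ such that $b(r,p)\geq2/r-C_L$ for $r\leq r_0+1$ and $|p|\leq L$.
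\item As $r\to+\infty$, $\displaystyle b(r,p)\to\frac{p-\lambda}{|p|+\lambda}$ uniformly in $p\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\phi''a_p|\leq Cr/(1+r^2)$. The second term in \eqref{Hp} lies in $[0,2/r]$ and differs from $2/r$ by at most $3rp^2$. The contribution of the first term to $b$ is
\[
\frac{p+\phi'}{\sqrt{r^{-2}+p^2}+\sqrt{r^{-2}+(\phi')^2}}\in[-1,1].
\]
The three statements follow, since $\phi'\to-\lambda<0$.
\end{proof}

The limit in (iii) is nondecreasing in $p$, and it is negative exactly when $p<\lambda$. This is the outward transport mentioned in the introduction.

Given a solution $u$ and $k\in\R$, we write from now on
\[
w=u-\lambda t-\phi,\qquad\cL_ky=a(r,u_r)\,y_{rr}+\bigl(b(r,u_r)-k\,a(r,u_r)w_r\bigr)y_r.
\]
Thus $\cL_k$ is a linear operator whose coefficients depend on $u$. By \eqref{identity},
\[
w_t=\cL_0w,\qquad(e^{kw})_t=\cL_k(e^{kw}),
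\]
and $w_r(r_0,t)=0$ if $r_0>0$. Moreover
\begin{equation}\label{awr}
|a(r,u_r)w_r|\leq\frac{|u_r|+1}{1+r^2u_r^2}\leq2\quad\textrm{for }r\geq r_0+1.
\end{equation}
Consequently, for $|k|\leq1$ and $r\geq r_0+1$, the coefficients of $\cL_k$ are bounded by a constant which does not depend on $u$.

\begin{lemma}\label{lemma_comp}
Let $u$ be a solution, $k\in\R$, $R\geq r_0+1$ and $0\leq s<T$. Let $y$ be continuous in $[r_0,R]\times[s,T]$ and of class $C^{2,1}$ in $D=(r_0,R)\times(s,T]$, with $y_r(r_0,t)=0$ for $t>s$ if $r_0>0$. Assume that $y\leq0$ for $t=s$ and for $r=R$. Assume also that $y_t\leq\cL_ky$ at every point of $D$ where
\[
y>0\quad\textrm{and}\quad(r<r_0+1\ \textrm{ or }\ y_r=0).
\]
Then $y\leq0$.
\end{lemma}

\begin{proof}
Let $\Gamma\geq0$ be smooth in $(r_0,+\infty)$ and vanish on $[r_0+1,+\infty)$. If $r_0>0$, we take it smooth up to $r_0$ with $\Gamma'(r_0)=-1$. If $r_0=0$, we take $\Gamma=-\log r$ near $0$. Since $u_r$ is bounded in $D$, Lemma \ref{lemma_b} (ii) then gives $\cL_k\Gamma\leq-r^{-2}+C/r$ near $0$. In both cases $\cL_k\Gamma\leq M$ in $D$ for some $M>0$.

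If $y$ is positive somewhere, then $y-\delta(\Gamma+(M+1)t)$ has a positive maximum for small $\delta>0$. By the choice of $\Gamma$, it is attained in $D$. At that point $y>0$ and $y_r=\delta\Gamma'$, which is zero if $r\geq r_0+1$. We also have $y_t-\cL_ky\geq\delta(M+1-\cL_k\Gamma)>0$ there, against the assumption.
\end{proof}

A first consequence is a local bound which does not involve the data far away.

\begin{lemma}\label{lemma_local}
There is $\Lambda>0$ such that every solution satisfies
\[
\min_{[r_0,R]}w(\cdot,0)-1\leq w(r,t)\leq\max_{[r_0,R]}w(\cdot,0)+1\quad\textrm{whenever }R\geq r+\Lambda t+3.
\]
\end{lemma}

\begin{proof}
Let $k=\pm1$. Since $\varrho$ is constant on $[r_0,r_0+1]$, we have $\cL_ke^\varrho\leq\Lambda e^\varrho$ with $\Lambda$ independent of $u$. Set $A=\min_{[r_0,R]}e^{kw(\cdot,0)}$. Lemma \ref{lemma_comp} yields
\[
e^{kw}\geq A\bigl(1-e^{\Lambda t+\varrho(r)-\varrho(R)}\bigr)\quad\textrm{in }[r_0,R]\times[0,+\infty).
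\]
If $R\geq r+\Lambda t+3$, the exponent is at most $-1$, and so $e^{kw}\geq A/e$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm_exist} (b)]
Let $r_n=r_0$ if $r_0>0$, and $r_n=1/n$ otherwise. Choose smooth functions $w_{0,n}$ on $[r_n,n]$, constant near both endpoints, which converge to $u_0-\phi$ uniformly on bounded sets. We may assume that their Lipschitz constants on each bounded set are bounded independently of $n$.

We solve \eqref{eq} on $[r_n,n]$ with initial data $\phi+w_{0,n}$ and with $u_r=\phi'$ at both endpoints. The compatibility conditions hold to all orders. The barriers in the proof of Lemma \ref{lemma_grad} (b) bound $|u_r|$ a priori on the whole interval. The equation is thus uniformly parabolic, and the classical theory \cite{LSU} provides a global smooth solution $u_n$.

Lemmas \ref{lemma_comp}, \ref{lemma_local} and \ref{lemma_grad} apply to $u_n$ with the same proofs, the endpoint $r_n$ being treated as in the case $r_0>0$. Their conclusions do not depend on $n$. Hence $u_n$ and $\partial_ru_n$ are bounded on bounded sets, uniformly for large $n$. On compact subsets of $J\cap\{r>0\}$, standard parabolic estimates then give equicontinuity up to $t=0$, and bounds on all derivatives for positive times. A subsequence converges to a function $u$ with the required properties. When $r_0=0$, its continuity up to $r=0$ follows from the bound on $u_r$.
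\end{proof}

\section{Sub- and supersolutions}\label{sec_barriers}

We need three constructions. The first one controls $w$ behind an outgoing front, and will be used many times. The second one gives an upper bound under \ref{H1} alone. The third one shows how distant data reach the core.

\subsection{Barriers with an outgoing front}

Fix parameters
\begin{equation}\label{param}
0<\mu<\lambda,\qquad0<c_0<c_\mu:=\frac{\lambda-\mu}{\lambda+\mu},\qquad0<k\leq\frac{c_\mu-c_0}{8},
\end{equation}
and set
\[
\beta=k(\lambda+\mu),\qquad\sigma=c_0\beta,\qquad E(r)=e^{\beta\varrho(r)},\qquad z=e^{kw}.
\]
Note that $E\geq1$ and $0\leq E'\leq\beta E$.

\begin{lemma}\label{lemma_E}
There are $R_0\geq r_0+2$ and $K\geq1$ such that, for every solution $u$,
\begin{align}
\cL_kE+\sigma E&\leq0&&\textrm{at points where }r\geq R_0\textrm{ and }w_r\leq\lambda+\mu,\label{E_out}\\
\cL_kE+\sigma E&\leq K\sigma&&\textrm{at points where }r\leq R_0.\label{E_in}
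\end{align}
\end{lemma}

\begin{proof}
If $w_r\leq\lambda+\mu$, then $u_r\leq\mu+2/r$ by \eqref{phi_props}. By Lemma \ref{lemma_b} (iii), this implies $b(r,u_r)\leq-(c_\mu+c_0)/2$ for $r\geq R_0$, if $R_0$ is large. Using \eqref{awr}, $a\leq1$ and $\beta\leq2k$, we get
\[
\cL_kE\leq\beta E\left(4k-\frac{c_\mu+c_0}{2}\right)\leq-\sigma E.
\]
Inequality \eqref{E_in} holds for large $K$, because $E$ is constant on $[r_0,r_0+1]$ and the coefficients of $\cL_k$ are bounded elsewhere.
\end{proof}

\begin{lemma}\label{lemma_barriers}
Let $u$ be a solution, $s\geq0$, $A\in\R$ and $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item If $z(\cdot,s)\geq A-\epsilon E$ in $J$, then
\[
z(\cdot,s+t)\geq A-K\epsilon-\epsilon e^{-\sigma t}E\quad\textrm{in $J$, for all }t\geq0.
\]
\item Assume that $\limsup_{r\to+\infty}u_0(r)/r<\mu$ and $A\geq0$. If $z(\cdot,s)\leq A+\epsilon E$ in $J$, then
\[
z(\cdot,s+t)\leq A+K\epsilon+\epsilon e^{-\sigma t}E\quad\textrm{in $J$, for all }t\geq0.
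\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(r,s+t)=e^{-\sigma t}E(r)+K(1-e^{-\sigma t})$. By Lemma \ref{lemma_E},
\begin{equation}\label{Z}
Z_t-\cL_kZ\geq0\quad\textrm{at points where }r\leq R_0\textrm{ or }w_r\leq\lambda+\mu.
\end{equation}

(a) The function $y=A-\epsilon Z-z$ is negative for large $r$, uniformly on bounded time intervals, since $z>0$. At a point where $y_r=0$ we have $z_r\leq0$, hence $w_r\leq0$. So \eqref{Z} holds at all the points required by Lemma \ref{lemma_comp}, and $y\leq0$.

(b) We have $w(r,0)\leq(\lambda+\mu')r+C$ for some $\mu'\in(0,\mu)$. By Lemma \ref{lemma_local},
\begin{equation}\label{z_small}
z/E\to0\quad\textrm{as $r\to+\infty$, uniformly on bounded time intervals.}
\end{equation}
Hence $y=z-A-\epsilon Z$ is negative for large $r$. At a point where $y>0$ and $y_r=0$, we use $A\geq0$ to find
\[
kzw_r=\epsilon Z_r\leq\beta\epsilon Z\leq\beta z,
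\]
that is, $w_r\leq\lambda+\mu$. We conclude again by \eqref{Z} and Lemma \ref{lemma_comp}.
\end{proof}

\begin{remark}
In terms of $u$, the subsolution in (a) is $\lambda t+\phi+k^{-1}\log(A-\epsilon Z)$. If $A>K\epsilon$, it follows the steady spiral near the core, and then winds infinitely many times onto an expanding circle. It is the analogue of the blowing-up barrier of \cite{BQR}, and it is the reason why no lower bound on $u_0$ is needed.
\end{remark}

\subsection{A supersolution close to the threshold}

We now join the steady spiral to a spiral wound in the opposite sense, which travels inwards. Under \ref{H1} the junction may recede only like $\log t$. The error at the core is nevertheless integrable in time if the joining profile decays fast enough.

\begin{lemma}\label{lemma_upper}
Assume \emph{\ref{H1}} and let $u$ be a solution. Then $w$ is bounded from above in $[r_0,R]\times[0,+\infty)$ for every $R$.
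\end{lemma}

\begin{proof}
\emph{Step 1.} By \ref{H1}, there is $\epsilon>0$ such that
\begin{equation}\label{f}
w(r,0)\leq f(r)+C,\qquad f(r):=\lambda\tau(r)-2\epsilon\log(1+r)-\phi(r).
\end{equation}
Choose a smooth function with values in $[0,1/32]$ and with integral $1$ over $\R$, equal to $e^{2s/\epsilon}$ near $-\infty$ and to $0$ near $+\infty$. Let $\chi(s)$ be obtained by integrating it twice from $-\infty$. Then
\[
0<\chi'\leq1,\qquad\chi''\leq C\chi',\qquad\chi'(s)\leq Ce^{2s/\epsilon},\qquad\chi(s)\geq s-C.
\]
Set
\[
\xi(r,t)=\vartheta(r)\bigl(\lambda\tau(r)-\phi(r)+r^{-1/2}\bigr)-\epsilon\log\bigl(1+t+\vartheta(r)\tau(r)\bigr),
\]
and $V=\lambda t+\phi+\chi(\xi)$.

\emph{Step 2.} We claim that there is $R_1\geq r_0+2$ such that
\[
\mathcal D:=V_t-a(r,V_r)V_{rr}-H(r,V_r)\geq0\quad\textrm{for }r\geq R_1,\ t\geq0.
\]
In this step, the symbols $o$ and $O$ refer to $r\to+\infty$ and are uniform in $t$. Write $\theta=\chi'(\xi)$ and $p=V_r$. By \eqref{phi_props},
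\[
\xi_t=o(1),\qquad\xi_r=2\lambda+o(1),\qquad\xi_{rr}=o(1),\qquad p=(2\theta-1)\lambda+o(1).
\]

Suppose first that $\theta\leq3/4$. Then $b(r,p)\leq-1/3+o(1)$ by Lemma \ref{lemma_b} (iii), and \eqref{identity} gives
\[
\mathcal D=\theta(\xi_t-a\xi_{rr}-b\xi_r)-a\chi''\xi_r^2\geq\theta\left(\frac{2\lambda}3+o(1)\right)-\bigl(4\lambda^2+o(1)\bigr)a\chi''.
\]
If $\theta\leq1/4$, then $a=O(r^{-2})$ and $\chi''\leq C\theta$, so $\mathcal D\geq0$ for large $r$. If $1/4\leq\theta\leq3/4$, we use $a\chi''\leq1/32$ and $\lambda\leq1$ to get $\mathcal D\geq\lambda/6-\lambda^2/8+o(1)>0$.

Suppose now that $\theta\geq3/4$. Then $p\geq\lambda/3$ for large $r$, and $V_{rr}=O(1)$. Therefore
\[
a(r,p)V_{rr}+H(r,p)=\left(1+\frac1r\right)p+O(r^{-2}).
\]
Since $(1+1/r)\tau'=1$, the definition of $\xi$ gives
\[
\left(1+\frac1r\right)(\phi'+\xi_r)\leq\lambda+\xi_t-\frac12r^{-3/2}.
\]
As $V_t=\lambda+\theta\xi_t$ and $p=\phi'+\xi_r-(1-\theta)\xi_r$, we obtain
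\[
\mathcal D\geq(1-\theta)\left[\left(1+\frac1r\right)\xi_r-\xi_t\right]+\frac12r^{-3/2}+O(r^{-2}),
\]
which is positive for large $r$. The claim is proved.

\emph{Step 3.} For $r\leq R_1$, the derivatives of $\xi$ are bounded and $\xi\leq C-\epsilon\log(1+t)$. Also, $\xi$ does not depend on $r$ in $[r_0,r_0+1]$. Hence
\[
|(\partial_t-\cL_0)\chi(\xi)|\leq C\chi'(\xi)\leq\frac{C_1}{(1+t)^2}\quad\textrm{for }r\leq R_1.
\]
Let $W=\chi(\xi)+C_1t/(1+t)$. Then $W_t\geq\cL_0W$ for $r\leq R_1$. By Step 2 and \eqref{identity}, the same inequality holds at every point with $r\geq R_1$ and $w_r=W_r$.

The function $f$ is Lipschitz and $f'\to2\lambda$. So \eqref{f} and Lemma \ref{lemma_local} give $w\leq f+C_T$ for $t\leq T$. On the other hand,
\[
W\geq\xi-C\geq f+\epsilon\log(1+r)-C_T\quad\textrm{for }t\leq T.
\]
Thus $w-W\to-\infty$ as $r\to+\infty$, uniformly for $t\leq T$. In particular, $C_2=\max_J(w-W)(\cdot,0)$ is finite. Lemma \ref{lemma_comp} with $k=0$ yields $w\leq W+C_2$ for all times. Since $W$ is bounded from above in $[r_0,R]\times[0,+\infty)$, the result follows.
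\end{proof}

\subsection{An incoming subsolution}

\begin{lemma}\label{lemma_incoming}
There is $C>0$ such that every solution satisfies
\[
u\bigl(r+1,\tau(s)-\tau(r)\bigr)\geq\min_{[s,s+2]}u_0-C\quad\textrm{for }r_0+4\leq r\leq s.
\]
\end{lemma}

\begin{proof}
Define $\rho(t)$ by $\tau(\rho(t))=\tau(s)-t$, as long as $\rho(t)\geq r_0+4$. Then $\rho(0)=s$ and $\rho'=-(1+1/\rho)$. For $x>0$, let $g(x)=\log(1-e^{-x/2})$ and $q=g'$. We have $0<q(x)\leq1/x$ and $-q'=q/2+q^2$. For $\rho(t)<r<s+2$, set
\[
v(r,t)=\min_{[s,s+2]}u_0+g(r-\rho(t))+g(s+2-r)-\psi(t),
\]
where $\psi(0)=0$ and $\psi'=4\rho^{-2}+6q(1+t/2)$. Since $|\rho'|\geq1$ and $q$ decays exponentially, $\psi$ is bounded by an absolute constant.

Write $q_1=q(r-\rho)$, $q_2=q(s+2-r)$, $q_0=\min\{q_1,q_2\}$ and $p=v_r=q_1-q_2$. The interval $(\rho(t),s+2)$ has length at least $2+t$, so $q_0\leq q(1+t/2)\leq1$. Since $\max\{q_1,q_2\}=|p|+q_0$, we have $-v_{rr}\leq|p|/2+2p^2+4q_0$. Therefore
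\[
-a(r,p)v_{rr}\leq\frac{a|p|}2+\frac2{r^2}+4q_0.
\]
Next, for $r\geq4$,
\[
H(r,p)\geq\left(1+\frac1r\right)p^++\frac{a|p|}2.
\]
For $p\leq0$ this follows from $H\geq(1-2/r)|p|$. For $p\geq0$ it follows from
\[
\sqrt{r^{-2}+p^2}-p\geq\frac1{2r\sqrt{1+r^2p^2}}\geq\frac{ap}2.
\]
Finally, $v_t=q_1(1+1/\rho)-\psi'$ and $p^+=q_1-q_0$. Altogether,
\[
v_t-av_{rr}-H\leq q_1\,\frac{r-\rho}{r\rho}+\frac2{r^2}+6q_0-\psi'\leq\frac3{\rho^2}+6q_0-\psi'<0.
\]
So $v$ is a strict subsolution. It lies below $u_0$ at $t=0$ and tends to $-\infty$ on the lateral boundary of its domain. Hence it can never touch $u$ from below, and $u\geq v$. We conclude by evaluating at $r=\rho(t)+1$, where both terms involving $g$ are at least $g(1)$.
\end{proof}

\section{Large-time behavior}\label{sec_LT}

We first collect the bounds given by the barriers. In the next lemma and in Subsection \ref{sub_main}, the parameters \eqref{param} are fixed arbitrarily.

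\begin{lemma}\label{lemma_bounded}
Assume \emph{\ref{H1}} and let $u$ be a solution. For every $R$, the functions $w$ and $u_r$ are bounded in $(r_0,R]\times(0,+\infty)$.
\end{lemma}

\begin{proof}
The upper bound on $w$ is Lemma \ref{lemma_upper}. For the lower bound, choose $R'$ with $E(R')\geq2K$, and set $A=\min_{[r_0,R']}z(\cdot,0)>0$ and $\epsilon=A/E(R')$. Then $z(\cdot,0)\geq A-\epsilon E$ in $J$, and Lemma \ref{lemma_barriers} (a) gives
\[
z\geq\frac A2-\epsilon e^{-\sigma t}E.
\]
Hence $w$ is bounded from below in $[r_0,R]\times[0,+\infty)$. It follows that the oscillation of $u(\cdot,t)$ over any bounded interval is bounded in time. The bound on $u_r$ now comes from Lemma \ref{lemma_grad}, part (b) being used with $s=1$.
\end{proof}

\begin{remark}
The lower bound does not use \ref{H1}. Thus no solution, whatever its initial data, falls behind the steady spiral by an unbounded angle at a fixed radius.
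\end{remark}

\subsection{Main result}\label{sub_main}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
\emph{Step 1.} By Lemma \ref{lemma_bounded} and its proof, the number
\[
A_*=\inf_{R>r_0}\ \liminf_{t\to+\infty}\ \min_{[r_0,R]}z(\cdot,t)
\]
is positive and finite. We show that $z(\cdot,t)\to A_*$ uniformly on bounded sets, which is \eqref{conv} with $\hat c=k^{-1}\log A_*$.

Suppose that this is false. On each bounded interval, $z$ is Lipschitz in $r$ uniformly in $t$. So there are $r_*>r_0$, $\eta>0$ and $t_n\to+\infty$ such that $z(r_*,t_n)\geq A_*+\eta$.

\emph{Step 2.} Choose $R\geq\max\{r_*,r_0+2\}$ with $E(R)\geq4K$. Let $T$ and $\alpha$ be given by Lemma \ref{lemma_harnack}, and set $\delta=\alpha\eta/2$. By the definition of $A_*$, the function $z-A_*+\delta$ is nonnegative in $[r_0,R+1]\times[t_n-1,+\infty)$ for large $n$. Lemma \ref{lemma_harnack} then gives
\begin{equation}\label{gain}
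z(\cdot,t_n+T)\geq A_*-\delta+\alpha\eta=A_*+\delta\quad\textrm{in }[r_0,R].
\end{equation}

\emph{Step 3.} Let $\epsilon=\delta/(2K)$. The function $A_*+\delta-\epsilon E$ is at most $A_*-\delta$ for $r\geq R$, and it is negative outside a bounded interval which does not depend on $n$. By \eqref{gain}, the definition of $A_*$ and the positivity of $z$, we have for large $n$
\[
z(\cdot,t_n+T)\geq A_*+\delta-\epsilon E\quad\textrm{in }J.
\]
We fix such an $n$ and apply Lemma \ref{lemma_barriers} (a) from time $t_n+T$. This gives
\[
z(\cdot,t_n+T+t)\geq A_*+\frac\delta2-\epsilon e^{-\sigma t}E\quad\textrm{for all }t\geq0.
\]
Letting $t\to+\infty$, we find $A_*\geq A_*+\delta/2$, a contradiction.
\end{proof}

\begin{remark}
By Lemma \ref{lemma_bounded} and interior parabolic estimates, all derivatives converge as well, on compact subsets of $(r_0,+\infty)$. In particular the angular velocity $u_t$ tends to $\lambda$.
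\end{remark}

\subsection{The rate of convergence}

The first step below adapts the proof of Harris' ergodic theorem given by Hairer and Mattingly \cite{HM}. Lemma \ref{lemma_barriers} takes the place of the Lyapunov condition.

\begin{proof}[Proof of Theorem \ref{thm_rate}]
Assumption \ref{H1} holds, so Lemma \ref{lemma_bounded} and Theorem \ref{thm_conv} apply. We choose the parameters \eqref{param} with $\mu>\mu_0$ and $c_0>c$, which is possible since $c<c_*$.

\emph{Step 1.} Take $R\geq r_0+2$ with $E(R)\geq8(K+1)$, and let $T,\alpha$ be given by Lemma \ref{lemma_harnack} with $r_*=r_0+1$. Set $N=K+E(R+1)$. Choose $B\geq2$ with $\alpha B\geq N+K+2$, and $t_1\geq1$ with $e^{-\sigma t_1}\leq1/4$. Suppose that
\begin{equation}\label{induction}
|z(\cdot,s)-A|\leq\epsilon(B+E)\quad\textrm{in }J
\end{equation}
for some $s\geq1$, $A\geq0$ and $\epsilon>0$. We claim that \eqref{induction} holds at time $s'=s+t_1+T$, with $(1-1/B)\epsilon$ in place of $\epsilon$ and with some $A'\geq0$ such that $|A'-A|\leq(K+1)\epsilon$.

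By Lemma \ref{lemma_barriers}, applied with the constants $A\pm\epsilon B$,
\begin{equation}\label{propagated}
|z(\cdot,s+t)-A|\leq\epsilon(B+K+e^{-\sigma t}E)\quad\textrm{for all }t\geq0.
\end{equation}
Hence the functions $y_\pm=\epsilon(B+N)\pm(z-A)$ are nonnegative in $[r_0,R+1]\times[s,+\infty)$. One of them is at least $\epsilon B$ at $(r_*,s+t_1)$.

Suppose that it is $y_+$, and set $A'=A+(K+1)\epsilon$. By Lemma \ref{lemma_harnack}, $y_+(\cdot,s')\geq\alpha\epsilon B$ in $[r_0,R]$. Together with \eqref{propagated}, this gives at time $s'$
\begin{align*}
z-A'&\geq-\epsilon(B+N+K+1-\alpha B)\geq-\epsilon(B-1)&&\textrm{for }r\leq R,\\
z-A'&\geq-\epsilon(B+2K+1+E/4)\geq-\epsilon(B-1+E/2)&&\textrm{for }r\geq R,\\
z-A'&\leq\epsilon(B-1+E/4)&&\textrm{in }J.
\end{align*}
Since $B-1+E/2\leq(1-1/B)(B+E)$, the claim follows. The case of $y_-$ is symmetric, with $A'=A-(K+1)\epsilon$. If this number is negative we replace it by $0$, which only decreases $|z-A'|$.

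By \eqref{z_small}, inequality \eqref{induction} holds with $s=1$, $A=0$ and some $\epsilon$. We iterate the claim and use \eqref{propagated} at intermediate times. The constants $A$ converge geometrically, and their limit is $e^{k\hat c}$ by Theorem \ref{thm_conv}. We obtain $|z-e^{k\hat c}|\leq Ce^{-\gamma_1t}E$ for some $\gamma_1>0$. By Lemma \ref{lemma_bounded}, it follows that for every $R'$
\begin{equation}\label{local_rate}
|w-\hat c|\leq C_{R'}e^{-\gamma_1t}\quad\textrm{in }[r_0,R']\times[0,+\infty).
\end{equation}

\emph{Step 2.} Estimate \eqref{local_rate} does not involve $k$. We now decrease $k$ so that $\sigma\leq\gamma_1$, redefine $\beta$, $E$ and $z$ accordingly, and set $A=e^{k\hat c}$. By \eqref{z_small} and \eqref{local_rate}, for large $M$ the two functions
\[
y=\pm(z-A)-Me^{-\sigma t}E
\]
are nonpositive for $t=0$ and for $r\leq R_0$. They are also negative for large $r$, uniformly on bounded time intervals. At a point where $y>0$ and $y_r=0$ we have $r>R_0$, and $w_r\leq\lambda+\mu$ as in the proof of Lemma \ref{lemma_barriers}. By \eqref{E_out} and Lemma \ref{lemma_comp}, $y\leq0$. Since $\varrho(r)\leq r-r_0$, this gives
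\[
|e^{kw}-e^{k\hat c}|\leq Me^{\beta(r-r_0-c_0t)}\quad\textrm{in }J\times[0,+\infty).
\]
The theorem follows with $\gamma=\beta(c_0-c)$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
(a) If \eqref{conv} holds, then $u(r_0+5,t)\leq\lambda t+C$. Lemma \ref{lemma_incoming} with $r=r_0+4$ gives $\min_{[s,s+2]}u_0\leq\lambda\tau(s)+C$ for large $s$. By uniform continuity, $u_0(s)\leq\lambda s-\lambda\log s+C$.

(b) Since $\tau'\leq1$, the relation $t=\tau(s)-\tau(r)$ implies $s\geq r+t$. So Lemma \ref{lemma_incoming} gives $u(r,t)\geq\mu_0(r+t)-C$ for $r\geq r_0+5$. As $\phi(r)=-\lambda r+o(r)$, we get
\[
w(ct,t)\geq(\lambda+\mu_0)(c-c_*)t+o(t)\to+\infty.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

We prove here the two auxiliary estimates used above. The first one relies on Kruzhkov's method of doubling the space variable \cite{Kru}.

\begin{lemma}[Gradient bounds]\label{lemma_grad}
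Let $u$ be a solution and $T>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $I,I'\subset(r_0,+\infty)$ be compact intervals, with $I$ in the interior of $I'$. Assume that the oscillation of $u(\cdot,t)$ over $I'$ is at most $M$ for $t\leq T$, and that $u_0$ is $L_0$-Lipschitz in $I'$. Then $|u_r|\leq L$ in $I\times(0,T]$, where $L$ depends only on $I$, $I'$, $M$ and $L_0$.
\item Let $L\geq2$ and $0<s<T$. If $|u_r|\leq L$ on $(r_0,r_0+1]\times\{s\}$ and on $\{r_0+1\}\times[s,T]$, then $|u_r|\leq L$ in $(r_0,r_0+1]\times[s,T]$. One may take $s=0$ if $u$ is smooth up to $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $M>0$. For $0<\delta<1$, let $m(h)=\delta\log(1+he^{2M/\delta})$. Then $m''=-(m')^2/\delta$ and $hm'\leq\delta$. Moreover $m'\geq\delta e^{M/\delta}$ as long as $m\leq M$. We take $\delta$ so small that $\delta e^{M/\delta}\geq\max\{1,L_0\}$. In particular $m(h)\geq\min\{L_0h,M\}$.

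Let $\eta\geq0$ be smooth, equal to $0$ in $I$ and to $M$ at the endpoints of $I'$. Suppose that
\[
u(r,t)-u(s,t)-m(|r-s|)-\eta(r)-\eta(s)
\]
has a positive maximum in $I'\times I'\times[0,T]$. At the maximum point, $t>0$, the points $r$ and $s$ are distinct and interior, and $m<M$. With $q=m'\operatorname{sgn}(r-s)$, we have $|q|\geq1$ and
\begin{gather*}
u_r(r,t)=q+\eta'(r),\qquad u_r(s,t)=q-\eta'(s),\\
u_{rr}(r,t)\leq m''+C,\qquad-u_{rr}(s,t)\leq m''+C.
\end{gather*}
At both points $1/(Cq^2)\leq a\leq1$. By \eqref{Hp} and \eqref{Hr}, the two values of $H$ differ by at most $C(1+|q||r-s|)\leq C$. Hence
\[
0\leq u_t(r,t)-u_t(s,t)\leq-\frac1{C\delta}+C,
\]
with $C$ independent of $\delta$ and $T$. This is impossible for small $\delta$. We conclude that $|u_r|\leq m'(0)$ in $I$.

(b) The function $p=u_r$ solves $p_t=\partial_r[a(r,p)p_r+H(r,p)]$. For $0<\epsilon<1$, let $P_\pm=\pm(L+\epsilon/r)$. Then
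\[
a(r,P_\pm)P_\pm'+H(r,P_\pm)=\sqrt{r^{-2}+P_+^2}\pm\left(\frac{P_+}r+\frac{L}{r(1+r^2P_+^2)}\right).
\]
The derivative of the square root lies in $(-2r^{-2},0)$, and that of the bracket is at most $-Lr^{-2}$. So $P_+$ is a strict supersolution, and $P_-$ a strict subsolution, of the equation for $p$ in $\{r>0\}$. No contact with $p$ can occur near $r_0$, by the boundary condition if $r_0>0$, and because $p$ is bounded if $r_0=0$. Looking at a first contact point, we see that $P_-<p<P_+$. It remains to let $\epsilon\to0$.
\end{proof}

We use the Harnack inequality of Krylov and Safonov \cite{KS} in the following form. Let $I$ be a compact subinterval of a bounded open interval $I'$, and let $T>1$. Let $y\geq0$ be a classical solution of $y_t=\tilde ay_{rr}+\tilde by_r$ in $I'\times(s-1,s+T]$, with $M^{-1}\leq\tilde a\leq M$ and $|\tilde b|\leq M$. Then
\[
\max_Iy(\cdot,s)\leq C\min_{I\times[s+1,s+T]}y,
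\]
where $C$ depends only on $I$, $I'$, $M$ and $T$. The next lemma carries the lower bound to the tip.

\begin{lemma}[Harnack inequality]\label{lemma_harnack}
Let $R\geq r_0+2$, $r_*\in(r_0,R]$ and $k\in\R$. Let $u$ be a solution such that $u_r$ is bounded in $(r_0,R+1]\times(0,+\infty)$. There are $T,\alpha>0$ with the following property. If $s\geq1$, $A\in\R$, and $y=A\pm e^{kw}$ is nonnegative in $[r_0,R+1]\times[s-1,s+T]$, then
\[
y(r,s+T)\geq\alpha\,y(r_*,s)\quad\textrm{for all }r\in[r_0,R].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_b} (i) and the bound on $u_r$, there are $a_0,b_0>0$ such that, for $r\leq r_0+1$, the second-order coefficient of $\cL_k$ is at least $a_0$ and the first-order one is at least $-b_0$. Define $\zeta$ on $[r_0,r_0+1]$ by
\[
\zeta'(r)=\frac{e^{b_0(r-r_0)/a_0}-1}{b_0},\qquad\zeta(r_0+1)=0.
\]
Then $\zeta\leq0$, $\zeta'(r_0)=0$ and $\cL_k\zeta\geq a_0\zeta''-b_0\zeta'=1$. Set $T=2-\zeta(r_0)$.

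On compact subsets of $(r_0,R+1]$, the operator $\cL_k$ is uniformly elliptic with bounded coefficients, uniformly in time. By the Krylov-Safonov inequality,
\[
y\geq y_1:=\alpha_1y(r_*,s)\quad\textrm{in }[r_0+1,R]\times[s+1,s+T],
\]
with $\alpha_1>0$ independent of $s$ and $A$. Lemma \ref{lemma_comp} on $[r_0,r_0+1]\times[s+1,s+T]$ then gives
\[
y\geq\frac{y_1}T\,(t-s-1+\zeta).
\]
At $t=s+T$ the right-hand side is at least $y_1/T$, so we may take $\alpha=\alpha_1/T$.
\end{proof}

\end{document}
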